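\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\title[Fluctuations of power-law networks]{Gaussian fluctuations of the effective conductance: Power-law networks, general boundary data and arbitrary contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

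\begin{document}

\begin{abstract}
Consider a network on $\Z^d$ in which an edge with conductance $a$ and voltage drop $z$ carries the energy $a|z|^p$, where $1<p<\infty$. The effective conductance is the least energy compatible with a given boundary potential. For i.i.d.\ conductances with any finite ellipticity contrast, convex or $C^1$ domains and Lipschitz boundary data, we show that its variance is of the order of the volume and that a central limit theorem holds. When $p>d\ge3$, the latter is proved for conductance laws with connected support. The main step is an $L^q$-bound, for every finite $q$, on the gradient of the solution of the random $p$-Laplace equation. For sufficiently regular laws we also prove a normal approximation valid on every finite graph, which on $\Z^d$ gives the rate $L^{-d/2+o(1)}$ in total variation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

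Two samples cut from the same disordered conductor do not respond to an applied voltage in quite the same way. Homogenization theory explains why the discrepancy is small for large samples and, for materials that obey Ohm's law, much is now known about its size and distribution. Many materials, varistor ceramics among them, are better described by a power law between voltage and current. For these the averaging is well understood, but a theory of the fluctuations has been missing.

We work with the nonlinear resistor networks of Kenkel and Straley~\cite{KS}. Fix $d\ge2$ and $p\in(1,\infty)$. We write $b=(x,i)$ for the edge of $\Z^d$ joining $x$ to $x+e_i$, and set $\nabla_bu=\nabla_iu(x):=u(x+e_i)-u(x)$. Let $\B(\Lambda)$ be the set of edges that meet $\Lambda\subset\Z^d$. Given conductances $a_b>0$, the energy of a potential $u$ in $\Lambda$ is
\begin{equation}
Q_\Lambda(u):=\sum_{b\in\B(\Lambda)}a_b|\nabla_bu|^p.
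\end{equation}
Ohm's law corresponds to $p=2$. Let $D\subset\R^d$ be a bounded domain that is convex or of class $C^1$, put $\Lambda_L:=LD\cap\Z^d$, and let $f\colon\R^d\to\R$ be Lipschitz. The \emph{effective conductance} is
\begin{equation}\label{E:Ceff}
C_L^{\eff}(f):=\min\bigl\{Q_{\Lambda_L}(u)\colon u(x)=Lf(x/L)\text{ for }x\notin\Lambda_L\bigr\}.
\end{equation}

We take the conductances i.i.d., with a law $\mu$ on $[\lambda,1/\lambda]$ for an arbitrary $\lambda\in(0,1)$. Let $(\Omega,\PP)$ be the product space and let $\tau_x$ be the shifts, $a_b(\tau_x\omega)=a_{b+x}(\omega)$. The leading order of \eqref{E:Ceff} is governed by
\begin{equation}\label{E:cbar}
\bar c(t):=\inf_{g\in L^\infty(\PP)}\E\sum_{i=1}^da_{(0,i)}\bigl|t_i+g\circ\tau_{e_i}-g\bigr|^p,\qquad t\in\R^d.
\end{equation}
Indeed, $L^{-d}C_L^\eff(f)$ tends to $\int_D\bar c(\nabla\bar u)$, where $\bar u$ is the minimizer of this integral over $f+W_0^{1,p}(D)$. Results of this kind go back to Dal Maso and Modica~\cite{DM}; see Neukamm, Sch\"affner and Schl\"omerkemper~\cite{NSS} for lattices.

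For $p=2$ the fluctuations have a long history. A volume-order lower bound on the variance is due to Wehr~\cite{Wehr}, and upper bounds to Naddaf and Spencer~\cite{NS} and Gloria and Otto~\cite{GO}. Biskup, Salvi and Wolff~\cite{BSW} proved a central limit theorem for cubes, linear $f$ and $\lambda$ close to one, and left other domains, data and contrasts for later work. Periodic boundary conditions were treated by Nolen~\cite{Nolen}, Rossignol~\cite{Ro} and Gloria and Nolen~\cite{GN}. A comprehensive linear theory is developed in \cite{AKM,DGO}.

Much less is known for nonlinear equations. Armstrong and Smart~\cite{AS} obtained algebraic error bounds for uniformly convex energies of quadratic growth, and Fischer and Neukamm~\cite{FN} optimal ones for uniformly elliptic monotone operators. Clozeau and Gloria~\cite{CG} reached non-degenerate current laws such as $(1+|z|^{p-2})z$, for a dimension-dependent range of $p\ge2$. The pure power law falls outside these works for two reasons. The linearized network has conductances $a_b|\nabla_bu|^{p-2}$, which vanish or blow up wherever the voltage drop is small. Moreover, the Hessian of $\bar c$ is not known to be bounded from both sides on the unit sphere, so classical regularity theory does not apply to the homogenized equation either. We are not aware of a published volume-order upper bound on the variance, or of a limit law, for any $p\ne2$.

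Our main result is as follows.

\begin{theorem}\label{T:CLT}
Suppose that
\begin{equation}\label{E:H}
d=2,\quad\text{or}\quad p\le d,\quad\text{or}\quad\text{the support of $\mu$ is an interval}.
\end{equation}
There is a function $\sigma^2\colon\R^d\to[0,\infty)$, depending only on $p$ and $\mu$, such that for all $D$ and $f$ as above,
\begin{equation}\label{E:CLT}
\frac{C_L^\eff(f)-\E C_L^\eff(f)}{L^{d/2}}\ \overset{\rm law}{\underset{L\to\infty}\longrightarrow}\ \NN\Bigl(0,\int_D\sigma^2\bigl(\nabla\bar u(y)\bigr)\dd y\Bigr).
\end{equation}
The variances converge as well. If $\mu$ is not a point mass, then $\sigma^2(t)>0$ for all $t\ne0$.
\end{theorem}

The proof gives the order of the fluctuations without condition \eqref{E:H}.

\begin{corollary}\label{C:var}
Let $d\ge2$ and $p\in(1,\infty)$ be arbitrary. If $\mu$ is not a point mass and $f$ is not constant on $\partial D$, then $L^{-d}\Var(C_L^\eff(f))$ is bounded away from zero and infinity as $L\to\infty$.
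\end{corollary}

\begin{remarks}
(1) For $p=2$ condition \eqref{E:H} always holds, and Theorem~\ref{T:CLT} removes the three restrictions in~\cite{BSW}. That case should also be accessible to the linear theory of \cite{AKM,DGO}. The main novelty is the case $p\ne2$.

(2) Condition \eqref{E:H} is used only in Proposition~\ref{P:edge}. We expect it to be unnecessary, but we have not proved \eqref{E:CLT} when $p>d\ge3$ and the support of $\mu$ has gaps.

(3) The function $\sigma^2$ is homogeneous of degree $2p$. A formula for it appears in \eqref{E:sigma}.
\end{remarks}

For more regular laws, Gaussian behavior requires no lattice structure at all. Consider any finite graph with the potential prescribed on some of its vertices. Let $F$ be the minimum of $\sum_ba_b|\nabla_bu|^p$ and let $u$ be a minimizer. Assume that
\begin{equation}\label{E:gauss}
a_b=m_b\,e^{g(\xi_b)},
\end{equation}
where the $m_b>0$ are deterministic, the $\xi_b$ are independent standard normals, and $g$ is Lipschitz, non-decreasing and non-constant. This covers log-normal laws, and every law on a compact subinterval of $(0,\infty)$ that dominates a multiple of Lebesgue measure on that interval. Let $\bar w_b:=\E(a_b|\nabla_bu|^p)$ be the mean energy of edge $b$, and let $|\cdot|_q$ denote the $\ell^q$-norm.

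\begin{theorem}\label{T:graphs}
Assume \eqref{E:gauss} and $\bar w\ne0$, and let $q\in[3,\infty)$. There is a constant $C=C(p,g,q)$, independent of the graph, the weights $m_b$ and the boundary condition, such that $C^{-1}|\bar w|_2^2\le\Var(F)\le C|\bar w|_2^2$ and
\begin{equation}\label{E:TV}
d_{\rm TV}\Bigl(\frac{F-\E F}{\sqrt{\Var F}},\NN(0,1)\Bigr)\le C\,\frac{|\bar w|_q^{1/2}|\bar w|_3^{3/2}}{|\bar w|_2^2}\le C\Bigl(\frac{|\bar w|_\infty}{|\bar w|_2}\Bigr)^{1-1/q}.
\end{equation}
In the setting of Corollary~\ref{C:var}, with $\mu$ of the form \eqref{E:gauss}, this distance is $O(L^{-d/2+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

So such a network is close to Gaussian whenever no single edge accounts for a sizable part of the variance. The closest earlier result is that of Rossignol~\cite{Ro}. For $p=2$ he proved noise stability on all networks, and a central limit theorem under a homogeneity condition on the currents.

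The proof of Theorem~\ref{T:CLT} follows the martingale scheme of~\cite{BSW}. That scheme needs more than $2p$ moments of the gradient of the potential, and a way to handle the change of one conductance. In \cite{BSW} these come from a perturbation of the Laplacian and from a rank-one formula, neither of which is available here. Our starting point is that $\bar c$ always inherits \emph{one} of the two Hessian bounds: the upper one if $p\ge2$ and the lower one if $p\le2$. Together with homogeneity, either bound puts the gradients of homogenized solutions in every $L^q$. We transfer this to the network by compactness and concentration of measure, without ever linearizing the discrete equation. The rank-one formula is replaced by a variational problem for a single defect.

\section{Key ingredients}

In this section we set up the martingale and state the propositions on which Theorem~\ref{T:CLT} rests. Throughout, $C$ and $c$ denote positive constants that do not depend on the length scales, and $\av_A$ denotes the average over $A$.

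\subsection{Elementary bounds}
For $z,h\in\R$ let
\[
J(z):=|z|^{p-2}z,\qquad V(z):=|z|^{p/2-1}z,\qquad\beta(z,h):=|z+h|^p-|z|^p-pJ(z)h.
\]
On vectors, $J$ and $V$ act coordinatewise. It is standard that, with constants depending only on $p$,
\begin{equation}\label{E:elem}
\bigl(J(z+h)-J(z)\bigr)h\asymp|V(z+h)-V(z)|^2\asymp\beta(z,h)\asymp(|z|+|h|)^{p-2}h^2.
\end{equation}
Set $\hat p:=\max\{p,2\}$. By \eqref{E:elem} and H\"older's inequality, on any measure space,
\begin{equation}\label{E:mazur}
\|X-X'\|_p^{\hat p}\le C\bigl(\|X\|_p+\|X'\|_p\bigr)^{\hat p-p}\,\|V(X)-V(X')\|_2^2.
\end{equation}
We call $u$ \emph{harmonic} in $\Lambda$ if $\sum_ba_bJ(\nabla_bu)\nabla_b\varphi=0$ for all finitely supported $\varphi$ that vanish outside $\Lambda$. The minimizer $u_L\colon\Z^d\to\R$ in \eqref{E:Ceff} is unique and harmonic in $\Lambda_L$. Comparison with $Lf(\cdot/L)$ gives $Q_{\Lambda_L}(u_L)\le CL^d$.

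\subsection{Martingale decomposition}
Abbreviate $F_L:=C_L^\eff(f)$. As in \cite{BSW}, we order the edges $(x,i)$ lexicographically; this order is preserved by shifts. Let $\FF_b^-$ be generated by the conductances that precede $b$, and $\FF_b$ by these together with $a_b$. Write $\omega^{b,s}$ for $\omega$ with $a_b$ replaced by $s$. Then
\begin{equation}\label{E:mart}
F_L-\E F_L=\sum_{b\in\B(\Lambda_L)}Z_b,\qquad Z_b:=\E\Bigl(\int\bigl[F_L(\omega)-F_L(\omega^{b,s})\bigr]\mu(\mathrm ds)\Bigm|\FF_b\Bigr),
\end{equation}
and the $Z_b$ are martingale increments.

\begin{lemma}\label{L:one}
Let $b\in\B(\Lambda_L)$ and $z(s):=\nabla_bu_L(\omega^{b,s})$. Then $z(s)$ lies between $z(s')$ and $(s'/s)^{1/(p-1)}z(s')$, and $\frac{\mathrm d}{\mathrm ds}F_L(\omega^{b,s})=|z(s)|^p$. In particular,
\begin{equation}\label{E:incr}
|F_L(\omega^{b,s})-F_L(\omega)|\le C|\nabla_bu_L(\omega)|^p,\qquad s\in[\lambda,1/\lambda].
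\end{equation}
\end{lemma}

\begin{proof}
Test the equations for $s$ and $s'$ with the difference of the two potentials and subtract. Every edge other than $b$ contributes a non-negative term, so $(sJ(z(s))-s'J(z(s')))(z(s)-z(s'))\le0$. This is the first claim, and it makes $z$ continuous. Using each minimizer as a competitor for the other problem shows that the difference quotient of $F_L$ lies between $|z(s)|^p$ and $|z(s')|^p$.
\end{proof}

\subsection{Input from homogenization theory}
Let $L^p_\nabla$ be the closure in $L^p(\PP;\R^d)$ of the vectors $(g\circ\tau_{e_i}-g)_{i\le d}$ with $g$ bounded. Let $\theta^t$ be the unique minimizer of $\E\sum_ia_{(0,i)}|\theta_i|^p$ over $t+L^p_\nabla$, and let $j^t_i:=a_{(0,i)}J(\theta^t_i)$ be its current.

\begin{proposition}[Stationary potential]\label{P:corr}
\leavevmode
\begin{enumerate}
\item Almost surely, $\theta^t(\tau_x\omega)=\nabla\psi^t(x)$ for a function $\psi^t$ that is harmonic in $\Z^d$. Moreover, $\E\theta^t=t$ and $t\mapsto\theta^t$ is continuous into $L^p(\PP)$.
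\item The function $\bar c$ is even, $p$-homogeneous, strictly convex and $C^1$, with $\bar c(t)\asymp|t|^p$ and $\nabla\bar c(t)=p\,\E j^t$.
\item The second difference $\bar c(t+s)+\bar c(t-s)-2\bar c(t)$ is at most $C(|t|+|s|)^{p-2}|s|^2$ if $p\ge2$, and at least $c(|t|+|s|)^{p-2}|s|^2$ if $p\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Elements of $L^p_\nabla$ are curl-free and have mean zero, and the Euler--Lagrange equation says that $j^t$ is divergence-free. Evenness, homogeneity, convexity and the growth of $\bar c$ are immediate. Using $\frac12(\theta^{t+s}+\theta^{t-s})$ as a competitor for $\bar c(t)$ gives, by \eqref{E:elem},
\[
\bar c(t+s)+\bar c(t-s)-2\bar c(t)\ge c\,\E|V(\theta^{t+s})-V(\theta^{t-s})|^2.
\]
In view of \eqref{E:mazur} and $\|\theta^{t+s}-\theta^{t-s}\|_p\ge2|s|$, this yields the continuity of $\theta^t$, strict convexity and the case $p\le2$ of (3). Using $\theta^t\pm s$ as competitors for $\bar c(t\pm s)$ yields differentiability, the formula for $\nabla\bar c$ and the case $p\ge2$ of (3).
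\end{proof}

For $y\in D$ put $x_L:=\lfloor Ly\rfloor$. The gradient of the potential seen from $x_L$ is
\[
\Theta_L(y,\omega,x):=\nabla u_L(\tau_{-x_L}\omega)(x_L+x),\qquad x\in\Z^d.
\]

\begin{proposition}[Local convergence]\label{P:local}
For each $x\in\Z^d$ we have $\Theta_L(y,\omega,x)\to\theta^{\nabla\bar u(y)}(\tau_x\omega)$ in measure on $D\times\Omega$.
\end{proposition}

This is a version of the classical corrector theorem for monotone operators~\cite{DD}. The principal estimate of the paper is the next one. It holds for all $d$, $p$ and $\mu$.

\begin{theorem}[Meyers estimate for all exponents]\label{T:meyers}
For every $q<\infty$ there is $C<\infty$ such that
\begin{equation}\label{E:momcorr}
\E|\theta^t|^q\le C|t|^q,\qquad t\in\R^d,
\end{equation}
and
\begin{equation}\label{E:meyers}
\E\sum_{b\in\B(\Lambda_L)}|\nabla_bu_L|^q\le CL^d,\qquad L\ge1.
\end{equation}
\end{theorem}

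\subsection{Perturbed potential and variance formula}
The increments in \eqref{E:mart} involve the cost of changing one conductance. Seen from $x_L$, this cost is
\[
R_{L,i}(y,\omega,s):=F_L\bigl(\tau_{-x_L}(\omega^{(0,i),s})\bigr)-F_L(\tau_{-x_L}\omega).
\]

\begin{proposition}\label{P:edge}
Assume \eqref{E:H}. There are functions $R^t_i(\omega,s)$, independent of $D$ and $f$, such that $R_{L,i}(y,\omega,s)\to R_i^{\nabla\bar u(y)}(\omega,s)$ in measure with respect to $\mathrm dy\otimes\PP\otimes\mu$.
\end{proposition}

The limit is given by \eqref{E:R1} or \eqref{E:R2} below. The function $\sigma^2$ in Theorem~\ref{T:CLT} is then
\begin{equation}\label{E:sigma}
\sigma^2(t):=\sum_{i=1}^d\E\bigl[(Z_i^t)^2\bigr],\qquad Z^t_i:=-\E\Bigl(\int R^t_i(\cdot,s)\,\mu(\mathrm ds)\Bigm|\FF_{(0,i)}\Bigr).
\end{equation}

\subsection{Organization}
Section~\ref{S:CLT} derives Theorem~\ref{T:CLT} and Corollary~\ref{C:var} from the statements above. Proposition~\ref{P:local} and Theorem~\ref{T:meyers} are proved in Section~\ref{S:meyers}, and Proposition~\ref{P:edge} in Section~\ref{S:edge}. Section~\ref{S:graphs} contains the proof of Theorem~\ref{T:graphs}.

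\section{Proof of the CLT}\label{S:CLT}

We check the two conditions of the martingale central limit theorem \cite[Section~3.2]{HH}: convergence of the conditional variance to a constant, and Lyapunov's condition.

\begin{proposition}\label{P:qv}
Under \eqref{E:H}, $L^{-d}\sum_b\E(Z_b^2|\FF_b^-)\to\int_D\sigma^2(\nabla\bar u)<\infty$ in $L^1(\PP)$.
\end{proposition}

\begin{proof}
By \eqref{E:incr} and \eqref{E:meyers} with $q=4p$,
\begin{equation}\label{E:Z4}
\sum_{b\in\B(\Lambda_L)}\E Z_b^4\le CL^d,
\end{equation}
and $R_{L,i}$ is bounded in $L^4(\mathrm dy\otimes\PP\otimes\mu)$. So the convergence in Proposition~\ref{P:edge} holds in $L^2$. Since the ordering of the edges is shift invariant, it follows that $Z_{(x_L,i)}\circ\tau_{-x_L}\to Z_i^{\nabla\bar u(y)}$ in $L^2(D\times\Omega)$. Therefore
\[
S_L(y,\cdot):=\sum_i\E\bigl(Z^2_{(x_L,i)}\big|\FF^-_{(x_L,i)}\bigr)\circ\tau_{-x_L}\longrightarrow S(y,\cdot):=\sum_i\E\bigl((Z_i^{\nabla\bar u(y)})^2\big|\FF^-_{(0,i)}\bigr)
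\]
in $L^1(D\times\Omega)$. The normalized sum in the statement equals $\int_DS_L(y,\tau_{x_L}\omega)\dd y$, up to the contribution of $O(L^{d-1})$ edges at the boundary. That contribution vanishes in $L^1(\PP)$ by \eqref{E:Z4} and the Cauchy--Schwarz inequality.

The map $G\mapsto\int_DG(y,\tau_{x_L}\cdot)\dd y$ is a contraction from $L^1(D\times\Omega)$ to $L^1(\PP)$. If $G$ is the indicator of a cube in $D$ times a function of $\omega$, its image tends to $\int_D\E G$ by the ergodic theorem. By density the same holds for $G=S$. By the contraction property it also holds for the sequence $S_L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:var}]
We have $\Var F_L=\sum_b\E Z_b^2$, which is $O(L^d)$ by \eqref{E:Z4}. That bound did not use \eqref{E:H}. Conversely, Lemma~\ref{L:one} shows that the function $s\mapsto\E F_L(\omega^{b,s})$ has derivative at least $c\,\E|\nabla_bu_L|^p$ on $[\lambda,1/\lambda]$. Hence
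\[
\Var F_L\ge\sum_b\Var\bigl(\E(F_L|a_b)\bigr)\ge c\sum_b\bigl(\E|\nabla_bu_L|^p\bigr)^2\ge cL^{-d}\Bigl(\E\sum_b|\nabla_bu_L|^p\Bigr)^2.
\]
By Proposition~\ref{P:local} and Fatou's lemma, $\liminf L^{-d}\,\E\sum_b|\nabla_bu_L|^p\ge c\int_D|\nabla\bar u|^p>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CLT}]
Proposition~\ref{P:qv} gives the convergence of the conditional variance, and of the variance. Lyapunov's condition $L^{-2d}\sum_b\E Z_b^4\to0$ follows from \eqref{E:Z4}. This proves \eqref{E:CLT}. For $f(y)=t\cdot y$ we have $\bar u=f$, so Corollary~\ref{C:var} gives $\sigma^2(t)>0$ when $t\neq0$.
\end{proof}

\section{The Meyers estimate}\label{S:meyers}

We borrow regularity from the homogenized equation by compactness, in the manner of Avellaneda and Lin~\cite{AL}. A first pass loses an arbitrarily small power of the scale, but suffices for \eqref{E:momcorr}. With \eqref{E:momcorr} in hand, a second pass proves \eqref{E:meyers} without loss. A weak solution of $\operatorname{div}\nabla\bar c(\nabla v)=0$ will be called \emph{$\bar c$-harmonic}.

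\subsection{Compactness}
Let $\Omega_0$ be the event of full measure on which the spatial ergodic theorem holds, along the dilates of every cube, for the functions $\theta^t$, $j^t$ and $(|\theta^t|-K)_+^p$ with $t\in\mathbb Q^d$ and $K=0,1,2,\dots$. The next lemma is the usual div-curl argument. It will be important that a vanishing fraction of the conductances may be altered.

\begin{lemma}\label{L:comp}
Let $\omega\in\Omega_0$, let $O\subset\R^d$ be bounded and open, and let $r_n\to\infty$. Suppose that $\omega_n\in\Omega$ differs from $\omega$ on $o(r_n^d)$ edges. Let $u_n$ be harmonic for $\omega_n$ in $r_nO$ with $\sum_{x\in r_nO}|\nabla u_n(x)|^p=O(r_n^d)$, and assume that $r_n^{-1}u_n(\lfloor r_n\cdot\rfloor)\to v$ in $L^p(O)$. Then $v$ is $\bar c$-harmonic in $O$ and, for every cube $B\Subset O$ and every $t\in\mathbb Q^d$,
\begin{equation}\label{E:comp}
\limsup_{n\to\infty}r_n^{-d}\sum_{x\in r_nB}\bigl|V(\nabla u_n(x))-V(\theta^t(\tau_x\omega))\bigr|^2\le C\int_B\bigl(\nabla\bar c(\nabla v)-\nabla\bar c(t)\bigr)\cdot(\nabla v-t).
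\end{equation}
\end{lemma}

\begin{proof}
Along a subsequence, the rescaled currents $j_n:=a(\omega_n)J(\nabla u_n)$ converge weakly in $L^{p/(p-1)}(O)$ to a divergence-free field $\mathcal J$. As $\omega\in\Omega_0$, the rescaled $j^t$ converges weakly to $\E j^t$. By Rellich's theorem the rescaled $\psi^t$, with suitable constants subtracted, converges in $L^p$ to $t\cdot y$. Let $0\le\eta\in C_c^\infty(O)$ and test both equations with $\eta(\cdot/r_n)(u_n-\psi^t)$. This gives
\begin{align*}
r_n^{-d}\sum_x\eta(x/r_n)\,(j_n-j^t)\cdot(\nabla u_n-\theta^t)&\longrightarrow-\int(v-t\cdot y)(\mathcal J-\E j^t)\cdot\nabla\eta\\
&=\int\eta\,(\mathcal J-\E j^t)\cdot(\nabla v-t).
\end{align*}
The rescaled fields $|\theta^t|^p$ are uniformly integrable, so replacing $j^t$ by $a(\omega_n)J(\theta^t)$ changes the left-hand side by $o(1)$. After this change each summand is at least $c\eta|V(\nabla u_n)-V(\theta^t)|^2$. In particular, for a.e.\ $y$ we have $(p\mathcal J-\nabla\bar c(t))\cdot(\nabla v-t)\ge0$ for all rational $t$, and so for all $t$. Letting $t$ approach $\nabla v(y)$ from every direction shows that $p\mathcal J=\nabla\bar c(\nabla v)$. Both claims follow, the second by letting $\eta$ decrease to the indicator of $\overline B$.
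\end{proof}

Let $O'\Subset O$ be a finite union of cubes, and let $T$ range over $\mathbb Q^d$-valued step functions on $O'$. Summing \eqref{E:comp} over the cubes on which $T$ is constant and using \eqref{E:mazur}, we obtain
\begin{equation}\label{E:twoscale}
\limsup_{n\to\infty}r_n^{-d}\sum_{x\in r_nO'}\bigl|\nabla u_n(x)-\theta^{T(x/r_n)}(\tau_x\omega)\bigr|^p\longrightarrow0\quad\text{as }T\to\nabla v\text{ in }L^p(O').
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:local}]
Let $\omega\in\Omega_0$. The functions $L^{-1}u_L(\lfloor L\cdot\rfloor)$ are precompact in $L^p_{\rm loc}(\R^d)$. Every limit lies in $W^{1,p}_{\rm loc}$, equals $f$ outside $D$ and, by Lemma~\ref{L:comp}, is $\bar c$-harmonic in $D$. By strict convexity it equals $\bar u$. The claim now follows from \eqref{E:twoscale}, the shift invariance of $\PP$ and the continuity of $t\mapsto\theta^t$ in $L^p(\PP)$.
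\end{proof}

\subsection{Regularity for the homogenized equation}
For a cube $B$, let $kB$ be the concentric cube that is $k$ times as large. Put $I:=[0,1)^d$.

\begin{lemma}\label{L:reg}
Let $q<\infty$.
\begin{enumerate}
\item If $v$ is $\bar c$-harmonic in $2B$, then $(\av_B|\nabla v|^q)^{1/q}\le C_q(\av_{2B}|\nabla v|^p)^{1/p}$.
\item Let $O$ be an open convex set whose complement meets $4I$. Suppose that $v\in W^{1,p}(5I)$ vanishes a.e.\ outside $O$, is $\bar c$-harmonic in $O\cap5I$ and has $\av_{5I}|\nabla v|^p\le1$. Then $|v|\le C\dist(\cdot,O^{\rm c})$ in $4I$ and $\|\nabla v\|_{L^q(3I)}\le C_q$.
\end{enumerate}
\end{lemma}

For the integrand $\sum_i|t_i|^p$, estimates like (1) go back to Brasco and Carlier~\cite{BC}. In the proof we use the Caccioppoli inequality, local boundedness and the comparison principle. These need only the growth and strict monotonicity of $\nabla\bar c$; see \cite[Chapter~3]{HKM}.

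\begin{proof}
(1) By scaling we may assume that $B=I$ and $\av_{2I}|\nabla v|^p=1$.

Let first $p\le2$. By Proposition~\ref{P:corr}(3), a multiple of $\bar c$ has the form $|t|^p+h(t)$ with $h$ convex and $0\le h(t)\le C|t|^p$. For local minimizers of such integrands, Fonseca and Fusco \cite[Theorem~2.2]{FF} proved that the supremum of $|\nabla v|^p$ over a ball is at most a constant times its average over the doubled ball. This is stronger than the claim.

Let now $p>2$. Average $\bar c$ over rotations close to the identity, with a smooth weight, and add $\varepsilon|t|^p$. The resulting integrands $c_\varepsilon$ are even, $p$-homogeneous and smooth off the origin, and they tend to $\bar c$ uniformly on the unit sphere. By Proposition~\ref{P:corr}(3),
\[
\varepsilon|t|^{p-2}\le D^2c_\varepsilon(t)\le C|t|^{p-2},
\]
with $C$ independent of $\varepsilon$. Their minimizers with the boundary values of $v$ form a minimizing sequence for $\int\bar c$, and so converge weakly to $v$. It thus suffices to bound such a minimizer $u$ uniformly in $\varepsilon$. By \cite{To}, $u$ is $C^1$ in the interior, and it is smooth where $\nabla u\ne0$. After subtracting its mean, $u$ is locally bounded uniformly in $\varepsilon$.

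Write $c_\varepsilon=H^p$, where $H$ is a norm, and set $P:=H(\nabla u)$, $n:=\nabla H(\nabla u)$ and $A:=D^2c_\varepsilon(\nabla u)$. Then $|n|\le C$, $n\cdot\nabla u=P$ and
\begin{equation}\label{E:A}
P^{p-2}\,n\otimes n\le A\le CP^{p-2}.
\end{equation}
So homogeneity provides ellipticity in the direction $n$ of the current, and this is the only direction we will need. On $\{P>0\}$ each partial derivative of $u$ solves $\operatorname{div}(A\nabla\,\cdot)=0$. As $H$ is convex, $\operatorname{div}(A\nabla P)\ge0$ there. Let $W:=(P-1)_+$, let $k\ge0$ and let $\eta$ be a smooth cutoff. Testing with $\eta^2W^{k+1}$ and using \eqref{E:A} gives
\begin{equation}\label{E:cacc}
\int\eta^2W^kP^{p-2}(n\cdot\nabla W)^2\le4\int W^{k+2}A\nabla\eta\cdot\nabla\eta\le C\int P^{p+k}|\nabla\eta|^2.
\end{equation}
Next we test the equation $\operatorname{div}(P^{p-1}n)=0$ with $u\eta^2W^{k+2}$. For $Y:=\int\eta^2W^{k+2}P^p$ this yields
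\begin{align*}
Y&\le C\int\eta^2W^{k+1}P^{p-1}|n\cdot\nabla W|+C\int\eta|\nabla\eta|W^{k+2}P^{p-1}\\
&\le CY^{1/2}\Bigl(\int P^{p+k}|\nabla\eta|^2\Bigr)^{1/2},
\end{align*}
where we used the Cauchy--Schwarz inequality and \eqref{E:cacc}. Thus a local bound on $P$ in $L^{p+k}$ implies one in $L^{p+k+2}$. Finitely many iterations, starting from $k=0$, prove (1).

(2) The complement of $O$ contains a half-space that meets $4I$, so $\|v\|_{L^p(5I)}\le C$ by Poincar\'e's inequality. The functions $(\pm v-k)_+$ with $k\ge0$ vanish off $O$, and so satisfy the Caccioppoli inequality throughout $5I$. Hence $|v|\le C$ in $\frac92I$.

Let $H^\circ$ be the norm dual to $H:=\bar c^{\,1/p}$, and fix a small $\rho>0$. Given $z\in\partial O\cap\frac{17}4I$, choose $y_0$ so that the ball $\{H^\circ(\cdot-y_0)\le\rho\}$ touches a supporting hyperplane of $O$ at $z$ from the outside. Put
\[
h(y):=\int_\rho^{H^\circ(y-y_0)}s^{-\frac{d-1}{p-1}}\dd s.
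\]
We have $H(\nabla H^\circ)=1$ and $\nabla H(\nabla H^\circ(y))=y/H^\circ(y)$ almost everywhere. Therefore $\nabla\bar c(\nabla h)=p(y-y_0)/H^\circ(y-y_0)^d$, which is divergence-free. Comparison in $O\cap\{H^\circ(\cdot-y_0)<2\rho\}$ gives $|v(y)|\le Ch(y)\le C|y-z|$ there. This proves the first claim.

Finally, cover $O\cap3I$ by disjoint cubes $B$ with $4B\subset O\cap4I$ and with side comparable to $\dist(B,O^{\rm c})$. The first claim and the Caccioppoli inequality give $\av_{2B}|\nabla v|^p\le C$. Now apply (1) in each cube.
\end{proof}

\subsection{From compactness to exponential bounds}
Let $d_{\rm H}$ be the Hamming distance on $\Omega$. If the events $A$ and $A'$ depend on the same $N$ edges, McDiarmid's inequality~\cite{McD}, applied to $d_{\rm H}(\cdot,A)$, gives
\begin{equation}\label{E:conc}
\PP(A)\PP(A')\le\exp\bigl(-d_{\rm H}(A,A')^2/N\bigr).
\end{equation}
The events used below are projections of Borel sets, or complements of such, and so are measurable for the completion of $\PP$.

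\begin{lemma}\label{L:LD}
For $r\in\mathbb N$ and $\kappa>0$, let $G_r^\kappa$ be events that depend only on the edges within distance $Cr$ of the origin and that increase as $\kappa$ decreases. Suppose that for no $\omega\in\Omega_0$ are there $\kappa_n\to0$, $r_n\to\infty$ and $\omega_n\notin G^{\kappa_n}_{r_n}$ with $d_{\rm H}(\omega,\omega_n)=o(r_n^d)$. Then, for some $\kappa>0$ and all $r$, we have $\PP(G_r^\kappa)\ge1-Ce^{-cr^d}$.
\end{lemma}

\begin{proof}
Consider the event that $d_{\rm H}(\omega,(G_r^\kappa)^{\rm c})\ge\kappa r^d$ for all $r\ge1/\kappa$. As $\kappa\downarrow0$, these events increase to a set containing $\Omega_0$. Fix $\kappa$ for which the probability is at least $\frac12$, and apply \eqref{E:conc} for each $r\ge1/\kappa$.
\end{proof}

For a function $u$ on $\Z^d$, let $e(r)$ be the average of $|\nabla u|^p$ over $B_r:=[-r,r]^d\cap\Z^d$.

\begin{lemma}\label{L:holder}
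For each $\varepsilon>0$, outside an event whose probability decays faster than any power of $R$, every $u$ that is harmonic in $B_R$ obeys $|\nabla u(0)|^p\le CR^\varepsilon e(R)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and an integer $m\ge4$. Let $G_r$ be the event that $e(r/m)\le m^\delta e(r)$ for all $u$ harmonic in $B_r$. Suppose the hypothesis of Lemma~\ref{L:LD} fails for these events. We then have functions $u_n$, harmonic for $\omega_n$, with $e(r_n)=1$ and $e(r_n/m)>m^\delta$. After subtracting constants, a subsequence of their rescalings converges in $L^p$ to some $v$. By \eqref{E:comp} with $t=0$, H\"older's inequality and Lemma~\ref{L:reg}(1),
\[
m^\delta\le C\av_{[-1/m,1/m]^d}|\nabla v|^p\le C_q\,m^{dp/q}.
\]
This is false once $q$, and then $m$, have been chosen large enough. For this $m$ we thus have $\PP(G_r^{\rm c})\le Ce^{-cr^d}$. Iterating over the powers of $m$ between $R^\delta$ and $R$ gives $|\nabla u(0)|^p\le CR^{(d+1)\delta}e(R)$ with the required probability.
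\end{proof}

\subsection{Moments of the stationary potential}
We remove the factor $R^\varepsilon$ by playing it against a small algebraic gain.

\begin{proof}[Proof of \eqref{E:momcorr}]
By homogeneity we may assume $|t|=1$. All bounds below are uniform in $t$. For dyadic $R$, regard $[0,R)^d\cap\Z^d$ as a torus that carries the conductances $a_{(x,i)}$. Let $\chi_R$ be the periodic function of zero average that minimizes the energy of $\theta_R:=t+\nabla\chi_R$. Then $\av|\theta_R|^p\le C$, the law of $\theta_R(x)$ does not depend on $x$, and $\E\theta_R(x)=t$. Apply Lemma~\ref{L:holder} in the box of radius $R/3$ around each point. We find that, for each $\varepsilon>0$, the probability of $\{\max|\theta_R|>R^\varepsilon\}$ decays faster than any power of $R$. As $\max|\theta_R|\le CR^{d/p}$ always, we get
\begin{equation}\label{E:lossy}
\|\theta_R(0)\|_{L^k(\PP)}\le C_{k,\varepsilon}R^\varepsilon,\qquad k<\infty,\ \varepsilon>0.
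\end{equation}

Next we show that, with $\alpha:=1/(3\hat p(d+1))$,
\begin{equation}\label{E:sublin}
\bigl(\E\av|\chi_R|^p\bigr)^{1/p}\le CR^{1-\alpha}.
\end{equation}
Let $G:=\{\max|\theta_R|\le R^{1/(3p)}\}$. Suppose that $a,a'\in G$ differ on at most $R^{2d/3}$ edges, and let $\theta,\theta'$ be the corresponding fields. The two Euler--Lagrange equations give
\[
\sum_ba_b'\bigl(J(\theta_b')-J(\theta_b)\bigr)(\theta_b'-\theta_b)=\sum_b(a_b-a_b')J(\theta_b)(\theta_b'-\theta_b)\le CR^{(2d+1)/3}\le CR^{d-1/3}.
\]
So $\av|\theta-\theta'|\le CR^{-1/(3\hat p)}$ by \eqref{E:elem} and \eqref{E:mazur}. Let $X$ be the average of the $i$-th component of $\theta_R$ over a box of side $\rho:=\lceil R^{1-\alpha}\rceil$. Then $|X(a)-X(a')|\le C_0R^{-\alpha}$ for some constant $C_0$.

If $x_*$ is a median of $X$, the events $G\cap\{X\le x_*\}$ and $G\cap\{X>x_*+C_0R^{-\alpha}\}$ are therefore at Hamming distance at least $R^{2d/3}$. By \eqref{E:conc}, the latter has probability at most $Ce^{-cR^{d/3}}$. The lower tail is treated in the same way. Hence $\|X-x_*\|_p\le CR^{-\alpha}$ and, since $\E X=t_i$, also $\|X-t_i\|_p\le CR^{-\alpha}$.

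Let $\tilde\chi$ be the moving average of $\chi_R$ over boxes of side $\rho$. In the norm appearing in \eqref{E:sublin}, $\chi_R-\tilde\chi$ is $O(\rho)$, and we have just shown that $\nabla\tilde\chi$ is $O(R^{-\alpha})$. Poincar\'e's inequality for $\tilde\chi$ completes the proof of \eqref{E:sublin}.

The functions $t\cdot x+\chi_R$ and $t\cdot x+\chi_{2R}$ are harmonic for the same conductances in the interior of $[0,R)^d$. Let $\eta$ be a cutoff supported there, equal to one on the concentric box $B$ of half the size, with $|\nabla\eta|\le C/R$. Testing both equations with $\eta(\chi_R-\chi_{2R})$ gives
\begin{equation}\label{E:cauchy}
\E\av_B|V(\theta_R)-V(\theta_{2R})|^2\le CR^{-1}\bigl(\E\av_{[0,R)^d}|\chi_R-\chi_{2R}|^p\bigr)^{1/p}\le CR^{-\alpha}.
\end{equation}
By \eqref{E:mazur}, $\|\theta_R(x)-\theta_{2R}(x)\|_p\le CR^{-\alpha/\hat p}$ for some $x\in B$. Let $q>p$, and interpolate this with \eqref{E:lossy} for $k=2q$ and a small $\varepsilon$. We obtain $\alpha'>0$ such that
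\[
\bigl|\,\|\theta_R(0)\|_q-\|\theta_{2R}(0)\|_q\bigr|\le\|\theta_R(x)-\theta_{2R}(x)\|_q\le CR^{-\alpha'}.
\]
This is summable over dyadic $R$, so $\sup_R\|\theta_R(0)\|_q<\infty$.

Finally, $\chi(x):=\psi^t(x)-\psi^t(0)-t\cdot x$ satisfies $\|\chi(x)\|_p=o(|x|)$ by the mean ergodic theorem. The first inequality in \eqref{E:cauchy} also holds with $\chi$ in place of $\chi_{2R}$, and shows that $\theta_R(0)\to\theta^t$ in law. Fatou's lemma gives \eqref{E:momcorr}.
\end{proof}

\subsection{The estimate in finite volume}
We now use the stopping-cube method of Caffarelli and Peral~\cite{CP}, which Armstrong and Daniel~\cite{AD} brought to stochastic homogenization. Put $I_r:=[0,r)^d$. Averages over such cubes are taken over their lattice points.

\begin{lemma}\label{L:step}
Let $k<\infty$. For every large enough integer $K$ there are $\kappa>0$ and events $G_r$, with $\PP(G_r^{\rm c})\le Ce^{-cr^d}$, on which the following holds. Let $L\ge r/\kappa$ and let $\Lambda$ be a lattice translate of $\Lambda_L$. If $u$ is harmonic in $\Lambda\cap5I_r$ and agrees outside $\Lambda$ with a $\kappa$-Lipschitz function, then
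\begin{equation}\label{E:step}
\av_{5I_r}|\nabla u|^p\le1\quad\Longrightarrow\quad\av_{3I_r}(|\nabla u|-K)_+^p\le K^{-k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_r^\kappa$ be the event described, and suppose the hypothesis of Lemma~\ref{L:LD} fails. We get $\omega\in\Omega_0$ and sequences $\omega_n,\kappa_n,r_n,L_n,u_n$ that violate \eqref{E:step}. Their boundary data $f_n$ are $\kappa_n$-Lipschitz, and we may assume $f_n(0)=0$.

Rescaled by $r_n$, the domains are translates of $(L_n/r_n)D$, where $L_n/r_n\to\infty$. Since $D$ is convex or $C^1$, a subsequence of them converges to an open convex set $O$, which may be empty or all of $\R^d$. Here convergence means that each compact subset of $O$ is eventually inside the domains, and each compact subset of $\R^d\setminus\overline O$ is eventually outside.

Suppose first that $O^{\rm c}$ meets $4I$. By the Poincar\'e and Rellich theorems, a subsequence of the rescaled $u_n$ converges in $L^p(5I)$ to a function $v$. By Lemma~\ref{L:comp}, $v$ satisfies the hypotheses of Lemma~\ref{L:reg}(2). For small $s>0$ choose a cutoff $\eta$ that is supported in $4I\cap\{\dist(\cdot,O^{\rm c})<2s\}$, equals one on $N_s:=3I\cap\{\dist(\cdot,O^{\rm c})\le s\}$, and has $|\nabla\eta|\le C/s$. Testing the equation with $\eta(\cdot/r_n)(u_n-f_n)$ and using H\"older's inequality gives
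\[
\limsup_nr_n^{-d}\sum_{x/r_n\in N_s}|\nabla u_n|^p\le Cs^{-1}\|v\|_{L^p(\operatorname{supp}\eta)}\le Cs^{1/p}.
\]
Cover $3I\setminus N_s$ by a finite union of cubes $O'\subset3I$ with $O'\Subset O$. Apply \eqref{E:twoscale} with $T\to\nabla v$ in $L^q(O')$, where $q:=k+p+1$. By the definition of $\Omega_0$ and by \eqref{E:momcorr},
\[
\limsup_nr_n^{-d}\sum_{x/r_n\in O'}(|\nabla u_n|-K)_+^p\le CK^{p-q}\int_{3I}|\nabla v|^q\le C_1K^{-k-1},
\]
where $C_1$ depends neither on $K$ nor on the sequences. Letting $s\downarrow0$, we reach a contradiction for large $K$.

If $4I\subset O$, we subtract from $u_n$ its average and argue in the same way, with $O':=3I$ and Lemma~\ref{L:reg}(1). No boundary layer arises in this case.
\end{proof}

\begin{proof}[Proof of \eqref{E:meyers}]
Apply Lemma~\ref{L:step} with $k:=2q$. Call a dyadic cube $x+I_r$, with $r\ge1$, \emph{good} if $\tau_x\omega\in G_r$. Call it \emph{admissible} if it and all of its dyadic ancestors are good. The side $\rho(x)$ of the smallest admissible cube containing $x$ has all moments finite, uniformly in $x$. Put $\mathcal E(B):=\av_{5B}|\nabla u_L|^p$ and let $M(x)$ be the supremum of $\mathcal E(B)$ over admissible $B\ni x$. Then
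\begin{equation}\label{E:ptw}
|\nabla u_L(x)|^p\le(5\rho(x))^dM(x).
\end{equation}

Let $N(s)$ be the number of $x$ with $M(x)>s^p$. The energy bound on $u_L$ gives $\mathcal E(B)\le C+CL^d/|B|$. We can therefore fix $s_0\ge\operatorname{Lip}(f)/\kappa$, independent of $L$ and $\omega$, such that any $B$ with $\mathcal E(B)>s_0^p$ has side at most $\kappa L$ and lies within distance $CL$ of the origin. In particular, $N(s_0)\le CL^d$.

For $s\ge s_0$, the set $\{M>s^p\}$ is the disjoint union of the maximal admissible cubes $B$ with $\mathcal E(B)>s^p$. Fix such a $B$ and put $s':=2^ds$. Its ancestors have $\mathcal E\le s^p$, so $\mathcal E(B)\le(s')^p$. Thus \eqref{E:step} applies to $u_L/s'$.

If $x\in B$ has $M(x)>(2Ks')^p$, then $x$ lies in a dyadic cube $B'\subsetneq B$ with $\mathcal E(B')>(2Ks')^p$. Then $5B'\subset3B$ and, by Minkowski's inequality,
\[
\av_{5B'}(|\nabla u_L|-Ks')_+^p>(Ks')^p.
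\]
By the Vitali covering lemma and \eqref{E:step}, there are at most $C_dK^{-k-p}|B|$ such points. For large $K$ we conclude that
\[
N(2^{d+1}Ks)\le\tfrac12(2^{d+1}K)^{-k}N(s),\qquad s\ge s_0.
\]
Iterating, $\sum_{|x|\le CL}M(x)^{2q/p}\le CL^d$ almost surely. Now \eqref{E:meyers} follows from \eqref{E:ptw} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Perturbed potential}\label{S:edge}

Here we prove Proposition~\ref{P:edge}. Fix the edge $b:=(0,i)$. Given a field $\theta$ on the edges of $\Z^d$ and a function $\varphi\colon\Z^d\to\R$, define
\[
\mathcal D(\theta,\varphi):=\sum_{b'}a_{b'}\beta(\theta_{b'},\nabla_{b'}\varphi),\qquad\mathcal D_s(\theta,\varphi):=\mathcal D(\theta,\varphi)+(s-a_b)|\theta_b+\nabla_b\varphi|^p.
\]
We view $\Theta_L$ and $\theta^t$ as such fields. Since $u_L$ is harmonic, for each $y\in D$ and all large $L$,
\begin{equation}\label{E:defect}
R_{L,i}(y,\omega,s)=\min\bigl\{\mathcal D_s(\Theta_L,\varphi)\colon\varphi=0\text{ outside }\Lambda_L-x_L\bigr\}.
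\end{equation}
To pass to the limit, we need to know that the infinite-volume problem does not feel the boundary condition at infinity.

\begin{lemma}\label{L:dense}
Suppose that $p\le d$ or $d=2$, and fix $t$. Almost surely, for every $\varphi$ with $\mathcal D(\theta^t,\varphi)<\infty$ there are finitely supported $\varphi_n$ such that $\nabla_b\varphi_n\to\nabla_b\varphi$ and $\limsup_n\mathcal D(\theta^t,\varphi_n)\le\mathcal D(\theta^t,\varphi)$.
\end{lemma}

\begin{proof}
Write $\theta:=\theta^t$. By convexity, $\beta(z,\gamma h)\le\beta(z,h)$ for $\gamma\in[0,1]$. So composing $\varphi$ with a non-decreasing $1$-Lipschitz map does not increase any term of $\mathcal D$. In particular, we may truncate and assume that $\varphi$ is bounded.

Let $p\le d$. For bounded $h$, \eqref{E:elem} gives $|h|^d\le C(1+|z|)\beta(z,h)$. Hence $\sum|\nabla\varphi|^d/(1+|\theta|)<\infty$. Fix $k\in(d-1,d)$ and let $A_R:=\{R\le|x|_\infty\le2R\}$. By H\"older's inequality, \eqref{E:momcorr} and the ergodic theorem,
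\[
\sum_{A_R}|\nabla\varphi|^k\le\Bigl(\sum_{A_R}\frac{|\nabla\varphi|^d}{1+|\theta|}\Bigr)^{k/d}\Bigl(\sum_{A_R}(1+|\theta|)^{\frac k{d-k}}\Bigr)^{1-k/d}=o(R^{d-k}).
\]
So there is $r\in[R,2R]$ for which the sum over $S_r:=\{|x|_\infty=r\}$ is $o(R^{d-1-k})$. By Morrey's inequality on the $(d-1)$-dimensional faces of $S_r$, the oscillation $\delta_r$ of $\varphi$ on $S_r$ tends to zero as $R\to\infty$. Let $c_r$ be a value of $\varphi$ on $S_r$. The function
\[
\operatorname{sign}(\varphi-c_r)\bigl(|\varphi-c_r|-\delta_r\bigr)_+
\]
vanishes on $S_r$, and its gradient at $b$ is within $2\delta_r$ of $\nabla_b\varphi$. Setting it to zero outside $B_r$ gives the required approximation.

It remains to treat $d=2$ and $p>2$. Let $\eta_R$ equal one on $B_R$, vanish outside $B_{R^2}$ and be affine in $\log|x|_\infty$ in between. By \eqref{E:elem} and the boundedness of $\varphi$, the edges not contained in $B_R$ contribute to $\mathcal D(\theta,\eta_R\varphi)$ at most
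\[
o(1)+C\sum_x\bigl(1+|\theta|^{p-2}\bigr)|\nabla\eta_R|^2.
\]
The last sum has expectation $O(1/\log R)$, and so tends to zero almost surely along a subsequence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:edge}]
By Proposition~\ref{P:local}, every sequence $L\to\infty$ has a subsequence along which, for a.e.\ $(y,\omega)$, we have $\Theta_L\to\theta^t$ on every edge, where $t:=\nabla\bar u(y)$. It suffices to identify the almost-everywhere limit of $R_{L,i}$ along such a subsequence.

Suppose that $p\le d$ or $d=2$, and set
\begin{equation}\label{E:R1}
R_i^t(\omega,s):=\inf\bigl\{\mathcal D_s(\theta^t,\varphi)\colon\varphi\text{ finitely supported}\bigr\}.
\end{equation}
Every finitely supported $\varphi$ is allowed in \eqref{E:defect} for large $L$, so $\limsup R_{L,i}\le R_i^t$. For the converse, note that the contribution of $b$ to $\mathcal D_s$ is bounded below and that those of the other edges are non-negative. Each of them tends to infinity with the corresponding gradient. Hence the minimizers in \eqref{E:defect} have gradients that stay bounded on each edge. Along a further subsequence that realizes $\liminf R_{L,i}$, these gradients converge pointwise to some $\nabla\varphi$. Fatou's lemma gives $\liminf R_{L,i}\ge\mathcal D_s(\theta^t,\varphi)$, and Lemma~\ref{L:dense} gives $\mathcal D_s(\theta^t,\varphi)\ge R_i^t$.

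Suppose instead that the support of $\mu$ is an interval $S$. Let $z_L(s)$ be the value of $\Theta_L$ on $b$ in the environment $\omega^{b,s}$. By Fubini's theorem, for a.e.\ $(y,\omega)$ we have $z_L(s)\to\theta_i^t(\omega^{b,s})$ for $\mu$-a.e.\ $s$, and thus on a dense subset of $S$. By Lemma~\ref{L:one} the functions $z_L$ are then equicontinuous. So they converge uniformly on $S$ to the unique continuous function $z$ that agrees $\mu$-a.e.\ with $s\mapsto\theta_i^t(\omega^{b,s})$. Using Lemma~\ref{L:one} once more,
\begin{equation}\label{E:R2}
R_{L,i}(y,\omega,s)=\int_{a_b}^s|z_L(s')|^p\dd s'\longrightarrow\int_{a_b}^s|z(s')|^p\dd s'=:R_i^t(\omega,s)
\end{equation}
for all $s\in S$.
\end{proof}

\section{General networks}\label{S:graphs}

The proof of Theorem~\ref{T:graphs} uses only one property of $F$, which expresses the Dirichlet and Thomson principles. Regard $F$ as a function of the variables $x_b:=\log a_b$. Since the minimizing gradient is unique and continuous in $x$, the function $F$ is $C^1$ with $\partial_bF=w_b:=a_b|\nabla_bu|^p$.

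\begin{lemma}\label{L:DT}
For all $x$ and $h$,
\begin{equation}\label{E:DT}
(p-1)\sum_b\bigl(1-e^{-h_b/(p-1)}\bigr)\partial_bF(x)\le F(x+h)-F(x)\le\sum_b\bigl(e^{h_b}-1\bigr)\partial_bF(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ and $u'$ be minimizers for $x$ and $x+h$. Using $u$ as a competitor gives the upper bound. For the lower bound, Young's inequality gives
\[
a_be^{h_b}|\nabla_bu'|^p\ge p\,a_bJ(\nabla_bu)\nabla_bu'-(p-1)e^{-h_b/(p-1)}w_b.
\]
Sum over $b$ and note that $\sum_ba_bJ(\nabla_bu)\nabla_bu'=\sum_bw_b=F(x)$, because $u$ is harmonic.
\end{proof}

The inequalities \eqref{E:DT} are linear in $F$ and translation invariant. They therefore survive mollification, as well as the addition of $\delta\sum_be^{x_b}$. The bounds in Theorem~\ref{T:graphs} pass to the limit under these approximations, by dominated convergence and the lower semicontinuity of $d_{\rm TV}$. We may thus assume that $F$ is smooth and that $w_b:=\partial_bF>0$. Expanding \eqref{E:DT} to second order in $h$ then shows that
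\begin{equation}\label{E:hess}
\partial_b\partial_{b'}F=\sqrt{w_b}\,\Gamma_{bb'}\sqrt{w_{b'}},
\end{equation}
where $\Gamma=\Gamma(x)$ is a symmetric matrix with operator norm at most $\max\{1,(p-1)^{-1}\}$. From now on, constants depend only on $p$, $g$ and the exponents involved.

\begin{lemma}\label{L:mom}
For all $q\ge2$ and $k\ge1$ we have $\E|w|_q^k\le C|\bar w|_q^k$.
\end{lemma}

The use of a logarithmic Sobolev inequality to upgrade low moments is due, for linear equations, to Marahrens and Otto~\cite{MO}; see also \cite{Ro} for a related comparison of moments.

\begin{proof}
Apply the Gaussian logarithmic Sobolev inequality to $w_b^{q/2}$ and sum over $b$. By \eqref{E:hess},
\[
\sum_b\Ent(w_b^q)\le C\,\E\sum_{b,b'}\Gamma_{bb'}^2\,w_b^{q-1}w_{b'}\le C\sum_b\E w_b^q.
\]
The second step uses $w_b^{q-1}w_{b'}\le w_b^q+w_{b'}^q$ and the fact that the rows and columns of $\Gamma$ are bounded in $\ell^2$. On the other hand, Jensen's inequality under the measure tilted by $w_b^q$ gives
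\[
(q-1)\Ent(w_b^q)\ge\E w_b^q\,\log\frac{\E w_b^q}{\bar w_b^{\,q}}.
\]
Combining these bounds with the log-sum inequality, we get $\log(\E|w|_q^q/|\bar w|_q^q)\le C$. This is the case $k=q$.

By \eqref{E:hess}, the gradient of $|w|_q^q$ has Euclidean norm at most $C(|w|_\infty\sum_bw_b^{2q-1})^{1/2}\le C|w|_q^q$. So $\log|w|_q$ is a $C$-Lipschitz function of $\xi$. By Gaussian concentration, all moments of $|w|_q$ are comparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:graphs}]
The Gaussian Poincar\'e inequality and Lemma~\ref{L:mom} give $\Var F\le C|\bar w|_2^2$. Projecting on the linear functions of $\xi$ gives $\Var F\ge\sum_b(\E g'(\xi_b)w_b)^2$. By \eqref{E:hess}, $w_b$ is within a factor $e^{C|\xi_b|}$ of its value at $\xi_b=0$, which is independent of $\xi_b$. Hence $\E g'(\xi_b)w_b\ge c\bar w_b$, and the lower bound follows.

For the normal approximation we follow Chatterjee~\cite{Ch}. Let $\xi'$ be an independent copy of $\xi$. For $s\in[0,1]$ put $\tilde\xi:=s\xi+\sqrt{1-s^2}\,\xi'$, and mark functions evaluated at $\tilde\xi$ by a tilde. Set
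\[
S_s:=\sum_b\gamma_bw_b\tilde w_b,\qquad\gamma_b:=g'(\xi_b)g'(\tilde\xi_b).
\]
The Gaussian covariance formula shows that $T:=\int_0^1S_s\dd s$ satisfies $\E[(F-\E F)\phi(F)]=\E[T\phi'(F)]$ for all $\phi\in C^1$ with bounded derivative. Stein's lemma \cite[Section~5]{Ch} then bounds the left-hand side of \eqref{E:TV} by
\begin{equation}\label{E:stein}
\frac{2\sqrt{\Var T}}{\Var F}\le\frac2{\Var F}\,\sup_s\sqrt{\Var S_s}.
\end{equation}

To estimate $\Var S_s$, apply the Efron--Stein inequality to the independent pairs $(\xi_b,\xi_b')$. In the variance with respect to the $b$-th pair, bound the term $\gamma_bw_b\tilde w_b$ by its second moment. The coefficients of the other terms do not depend on this pair, so the Gaussian Poincar\'e inequality applies to their sum. Since $|\partial_b^2F|\le Cw_b$, and since $(\xi,\tilde\xi)$ is exchangeable, we obtain
\[
\Var S_s\le C\,\E\Bigl(\sum_bw_b^2\tilde w_b^2+\bigl|(D^2F)(\gamma\tilde w)\bigr|_2^2\Bigr)\le C\,\E\Bigl(|w|_\infty\sum_bw_b\tilde w_b^2\Bigr).
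\]
The last step uses \eqref{E:hess}. The random variable on the right is at most $|w|_q|w|_3|\tilde w|_3^2$, so $\Var S_s\le C|\bar w|_q|\bar w|_3^3$ by H\"older's inequality and Lemma~\ref{L:mom}. Together with \eqref{E:stein}, this is the first inequality in \eqref{E:TV}. The second follows by interpolation between $\ell^2$ and $\ell^\infty$.

In the setting of Corollary~\ref{C:var}, Theorem~\ref{T:meyers} gives $|\bar w|_k\le C_kL^{d/k}$ for every $k\ge1$, while $|\bar w|_2^2\ge c\Var F\ge cL^d$ for large $L$. The middle expression in \eqref{E:TV} is thus $O(L^{-d/2+d/(2q)})$, and $q$ is arbitrary.
\end{proof}

\end{document}
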